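\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\mev}{\hbox{ MeV}}
\newcommand{\fm}{\hbox{ fm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gsb}{g_{\rm sb}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Allowed poles above charm threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which resonance poles can arise when a charmonium sector with
arbitrary dynamics is coupled to given two-meson channels by an interaction of
bounded strength and range. The answer is a single closed-form inequality,
necessary and sufficient, that holds to all orders in the coupling. We derive
accompanying bounds on the composition of a resonance, and find the weakest
string-breaking amplitude compatible with $\psi(3770)$ and $\psi_3(3842)$.
\end{abstract}

\maketitle

\section{Introduction}

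Two of the three narrow levels that Eichten, Lane, and Quigg~\cite{ELQ}
recommended to experimenters in 2005 have now been seen: $1^3D_2$ by
Belle~\cite{Belle} and $1^3D_3$ by LHCb~\cite{LHCb}. Only $1^3F_4$ is
outstanding. Those authors worked in the Cornell coupled-channel
model~\cite{Cornell}. They defined masses and widths by complex poles, and
tabulated the $c\bar c$ content of each state.

Pole positions have since been computed in lattice QCD~\cite{Wilson} and in
diabatic potential models~\cite{BG,ZL}. Brambilla \emph{et al.}~\cite{BOEFT}
have mapped the region above threshold in Born--Oppenheimer effective field
theory, with the coupling taken from lattice studies of string breaking.
Every Hamiltonian calculation must adopt a particular $c\bar c$ potential and a
particular shape for the coupling. When it misses a measured width, we do not
learn whether another choice would have succeeded.

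Less is known in general. Spin symmetry fixes ratios of partial
widths~\cite{Burns,BB}, but not their scale. Wigner's causality
bound~\cite{Wigner,HL} limits a width in terms of the range of the forces, but
makes no use of their strength. Resonance-free regions are known for
single-channel potentials~\cite{Harrell,AAD}.

In this Article we find the exact set of poles that can be reached by
\emph{all} charmonium Hamiltonians and \emph{all} couplings of given strength
and range. The result, Eq.~(\ref{eq:main}), holds for any number of channels,
on any Riemann sheet, and for any specified meson--meson potential. It reduces
to Wigner's condition at infinite coupling and cannot be improved at finite
coupling. To our knowledge it is new. We also point out an identity that would
explain the $c\bar c$ fractions of Ref.~\cite{ELQ}, and give bounds that apply
to true poles.

\section{Experimental and Lattice Status}

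\subsection{Properties of $\psi(3770)$ and $\psi_3(3842)$}

The $\psi(3770)$ has mass $3773.7\mev$ and width $27.2\pm1.0\mev$~\cite{PDG}.
For $\psi_3(3842)$, LHCb finds $3842.71\pm0.16\pm0.12\mev$ and
$2.79\pm0.51\pm0.35\mev$~\cite{LHCb}. Both lie below $D\bar D^*$ threshold. In
the applications we treat these Breit--Wigner parameters as pole positions and
attribute the full widths to $D\bar D$. We use the isospin-averaged threshold
$T=3734.5\mev$ and reduced mass $\mu=933.6\mev$.

\subsection{The string-breaking amplitude}\label{sec:sb}

Bulava \emph{et al.}~\cite{Bulava} describe the lattice static energies near
the string-breaking distance, $1.22\fm$, by constant mixing amplitudes. These
are $47.2(1.4)\mev$ for the isoscalar nonstrange meson pair and $24.5(1.6)\mev$
for the strange pair. The lattice information covers separations of about $1$
to $1.5\fm$. Elsewhere the profile must be modeled~\cite{BOEFT}. We write
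$\gsb$ for the largest magnitude of the nonstrange amplitude at any separation.

A given channel receives only a share $\kappa\gsb^2$ of the squared
coupling~\cite{Burns,BB}. The light quarks are created in a spin triplet with
zero projection on the $c\bar c$ axis, and the heavy spins are untouched. Let
$\pi_0$ be the probability that a heavy spin triplet also has zero projection.
Recoupling the four spins gives
\begin{equation}
\kappa_{D\bar D}=\pi_0/4,\qquad \kappa_{D\bar D^*+{\rm c.c.}}=(1-\pi_0)/2 .
\label{eq:kappa}
\end{equation}
Here $\pi_0=J/(2J+1)$ for orbital momentum $J-1$, and $\pi_0=(J+1)/(2J+1)$ for
orbital momentum $J+1$. Thus $\kappa_{D\bar D}$ is $1/6$ for $^3D_1$, $3/28$
for $^3D_3$, and at most $1/4$ for any mixture.

\section{Coupled-Channel Dynamics above Threshold}

At fixed $J^{PC}$ we divide the states into a closed sector and a two-meson
sector. The closed sector is governed by $\HH_0$, which may be \emph{any}
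self-adjoint operator. It may contain all radial excitations, spin-dependent
forces, hybrids, and any closed meson channels we do not wish to display.

The two-meson sector has finitely many channels $c$, with radial wave functions
$u_c(r)$ regular at the origin and
\begin{equation}
(\HH_2u)_c=-\frac{u_c''}{2\mu_c}
+\Big[T_c+\frac{\ell_c(\ell_c+1)}{2\mu_cr^2}\Big]u_c
+\sum_{c'}V_{cc'}u_{c'} .
\end{equation}
The potential matrix $V(r)$ is real and symmetric. The model of
Ref.~\cite{ELQ} has $V=0$.

The coupling $\HH_I$ turns a closed-sector state $\Psi_0$ into a source
$h=\HH_I\Psi_0$. We say that it has \emph{strength $g$ and range $R$} if, for
every $\Psi_0$,
\begin{equation}
\|h\|\le g\,\|\Psi_0\|,\qquad h(r)=0\ \hbox{ for } r>R .
\label{eq:class}
\end{equation}
The coupling need not be local. All norms and inner products of meson wave
functions are taken over $0<r<R$.

A pole at $z=M-iy$, with $y=\Gamma/2>0$, is a nontrivial solution of
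\begin{equation}
(\HH_0-z)\Psi_0=-\HH_I^\dagger u,\qquad (\HH_2-z)u=-h,
\label{eq:pole}
\end{equation}
in which $u$ is purely outgoing. As in $R$-matrix theory~\cite{LT}, we
introduce the boundary vectors
\begin{equation}
w_c=\frac{u_c(R)}{\sqrt{2\mu_cR}},\qquad
w_c'=\frac{R\,u_c'(R)}{\sqrt{2\mu_cR}} .
\end{equation}
The outgoing condition reads $w'=L(z)w$. If $V$ vanishes beyond $R$, the matrix
$L$ is diagonal, with entries $\xi\hat h^{+\prime}_\ell(\xi)/\hat
h^+_\ell(\xi)$. Here $\hat h^+_\ell$ is the outgoing Riccati--Hankel function,
$\xi=k_cR$, and $k_c^2=2\mu_c(z-T_c)$. The signs of the $k_c$ select the
Riemann sheet. If $V$ has a tail, $L$ is built from the outgoing solutions in
that tail. We omit the isolated points at which $L$ is infinite, and write
$\im L=(L-L^\dagger)/2i$.

Integration by parts gives Green's formula,
\begin{equation}
\langle\phi|\HH_2u\rangle-\langle\HH_2\phi|u\rangle
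=w_\phi^{\prime\dagger}w_u-w_\phi^\dagger w_u' .
\label{eq:green}
\end{equation}
Set $X=\|u\|^2$ and $Z=\|\Psi_0\|^2$. Putting $\phi=u$, we see that any
outgoing solution of the second of Eqs.~(\ref{eq:pole}) obeys
\begin{equation}
w^\dagger(\im L)w=yX+\im\langle u|h\rangle .
\label{eq:flux}
\end{equation}
Because $\langle\Psi_0|\HH_0\Psi_0\rangle$ is real, the first of
Eqs.~(\ref{eq:pole}) gives
\begin{equation}
\im\langle u|h\rangle=yZ .
\label{eq:loss}
\end{equation}
We normalize to $X+Z=1$, so that $w^\dagger(\im L)w=y$. A pole therefore
requires that $\im L$ have a positive eigenvalue. This is the form that
Wigner's bound takes at a pole.

\subsection{Pole Positions}\label{sec:poles}

Consider the mesons alone, at an auxiliary energy $\zeta=M-i\Omega$ with
$\Omega>0$. By Eq.~(\ref{eq:green}), a regular solution of
$\HH_2\phi=\zeta\phi$ satisfies
$\im(w_\phi^\dagger w_\phi')=\Omega\|\phi\|^2$. Hence $w_\phi$ determines
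$\phi$, and $w_\phi'=x(\zeta)w_\phi$ for a matrix $x$ with $\im x$ positive
definite. Green's formula also shows that the regular solution $\chi$ at energy
$\zeta^*$ with boundary value $b$ has
\begin{equation}
w'_\chi=x^\dagger b,\qquad \Omega\|\chi\|^2=b^\dagger(\im x)b .
\label{eq:chi}
\end{equation}
With $x=x(\zeta)$ and $L=L(z)$, define
\begin{align}
Q(w)&=w^\dagger(x-L)^\dagger(\im x)^{-1}(x-L)w,\nonumber\\
\mathcal D(\Omega)&=\min\{Q(w):\ w^\dagger(\im L)w=1\},
\end{align}
and put $\mathcal D=\infty$ if no such $w$ exists. Otherwise the minimum is
attained: either $Q$ is positive definite, or $x-L$ has a null vector, and that
vector has $w^\dagger(\im L)w>0$ and $Q=0$. Note that $\mathcal D$ depends only
on the two-meson sector.

Our main result is the following. \emph{The energy $z=M-iy$ is a pole for some
$\HH_0$ and some coupling of strength $g$ and range $R$ if and only if}
\begin{equation}
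\mathcal D(\Omega)\le\frac{(\Omega-y)^2}{\Omega y}
\quad\hbox{at}\quad \Omega=\sqrt{g^2+y^2}.
\label{eq:main}
\end{equation}

\emph{Necessity.} Let $\Omega>0$ be arbitrary for the moment. We estimate
$\|(\HH_2-\zeta)u\|^2$ in two ways. First,
$(\HH_2-\zeta)u=i(\Omega-y)u-h$, so Eq.~(\ref{eq:loss}) and $X=1-Z$ give
\begin{align}
\|(\HH_2-\zeta)u\|^2
&=(\Omega-y)^2X-2(\Omega-y)yZ+\|h\|^2\nonumber\\
&=(\Omega-y)^2+\|h\|^2-(\Omega^2-y^2)Z .
\label{eq:upper}
\end{align}
Second, Eqs.~(\ref{eq:green}) and (\ref{eq:chi}) give
\begin{equation}
\langle\chi|(\HH_2-\zeta)u\rangle=b^\dagger(x-L)w .
\end{equation}
Choose $b=(\im x)^{-1}(x-L)w$. The right side then equals $Q(w)$, and
$\|\chi\|^2=Q(w)/\Omega$. The Schwarz inequality yields
\begin{equation}
\|(\HH_2-\zeta)u\|^2\ge\Omega\,Q(w)\ge\Omega y\,\mathcal D(\Omega).
\label{eq:lower}
\end{equation}
Combining Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) with $\|h\|^2\le g^2Z$, we
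have, for every $\Omega>0$,
\begin{equation}
\Omega y\,\mathcal D(\Omega)\le(\Omega-y)^2+(g^2+y^2-\Omega^2)Z .
\label{eq:master}
\end{equation}
At $\Omega^2=g^2+y^2$ the unknown $Z$ drops out, and Eq.~(\ref{eq:main})
follows.

\emph{Sufficiency.} Suppose that Eq.~(\ref{eq:main}) holds. Take a minimizing
$w$, scaled so that $w^\dagger(\im L)w=y$. Inside $R$ let $u=\phi+\chi$, where
$\chi$ is the solution at $\zeta^*$ with boundary value
\begin{equation}
b=\frac{1}{2i}(\im x)^{-1}(x-L)w
\end{equation}
and $\phi$ is the solution at $\zeta$ with boundary value $w-b$. Then
$w'=x(w-b)+x^\dagger b=Lw$, so $u$ joins smoothly onto an outgoing wave.
Moreover $(\HH_2-\zeta)u=2i\Omega\chi$, whose squared norm is
$\Omega Q(w)=\Omega y\mathcal D$.

Now \emph{define} $h=-(\HH_2-z)u$ and $Z=\im\langle u|h\rangle/y$.
Equation~(\ref{eq:flux}) gives $X+Z=1$, so Eq.~(\ref{eq:upper}) applies and
\begin{equation}
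\|h\|^2-g^2Z=\Omega y\mathcal D-(\Omega-y)^2\le0 .
\end{equation}
If $h=0$, then $z$ is a pole with no coupling at all. Otherwise $Z>0$, and we
take the closed sector to be a single level with
\begin{equation}
\Psi_0=\sqrt Z,\qquad \HH_I=\frac{h}{\sqrt Z},\qquad
\HH_0=z-\frac{\langle h|u\rangle}{Z}.
\label{eq:onelevel}
\end{equation}
The bare mass $\HH_0$ is real by the definition of $Z$. The coupling obeys
Eq.~(\ref{eq:class}), and both of Eqs.~(\ref{eq:pole}) hold. This completes the
proof.

The tools are borrowed. Minimizing a norm by means of solutions at complex
energy is familiar from the theory of Everitt's integral
inequality~\cite{Everitt}. Power-balance identities like Eq.~(\ref{eq:loss})
are used to bound responses in optics~\cite{Miller}.

For one channel the criterion is simply $\im L>0$ together with
\begin{equation}
\frac{|x(M-i\Omega)-L(z)|^2}{\im x(M-i\Omega)\,\im L(z)}
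\le\frac{(\Omega-y)^2}{\Omega y}.
\label{eq:one}
\end{equation}
Equivalently, the hyperbolic distance from $x$ to $L$ in the upper half-plane
may not exceed $\ln(\Omega/y)$. For free mesons, $x$ and $L$ both obey the
Bessel recursion
\begin{equation}
f_\ell=\frac{s^2}{\ell-f_{\ell-1}}-\ell,\qquad s^2=2\mu R^2(E-T).
\label{eq:rec}
\end{equation}
For $L$ we take $E=z$ and $f_0=is$. For $x$ we take $E=\zeta$ and
$f_0=s\cot s$.

A coupling of strength $g$ also has strength $g'$ for every $g'>g$. So
Eq.~(\ref{eq:main}) holds precisely when $g$ reaches a \emph{critical coupling}
$g_*(z)$, the weakest that can produce the pole. It is finite whenever Wigner's
condition is met. To see this, take any $u$ with the required boundary values
and $X<1$, and apply Eq.~(\ref{eq:onelevel}).

At weak coupling, narrow poles have $y\ll\Omega\simeq g$. Let $\psi(r)$ be the
real scattering solution at energy $M$, with unit asymptotic amplitude. Then
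$\im x\simeq2\mu Rg\|\psi\|^2/\psi(R)^2$, and the Wronskian gives
$\psi(R)^2=kR\im L/|x-L|^2$. To leading order Eq.~(\ref{eq:one}) becomes
\begin{equation}
\Gamma\le g^2\tau,\qquad \tau=\frac{4\mu}{k}\int_0^R\psi^2\,dr,
\label{eq:dwell}
\end{equation}
where $\tau$ is the time that the mesons dwell inside $R$~\cite{Smith}. This
limiting form also follows from the golden rule. It refers to narrow poles
only, and Eq.~(\ref{eq:main}) need not exclude very broad ones.

\subsection{Composition of the Resonances}\label{sec:comp}

Table~III of Ref.~\cite{ELQ} lists $c\bar c$ fractions for nine states with
open decay channels. All lie between $49.95\%$ and $50.06\%$, although the
widths range from $0.8$ to $81\mev$. An exact identity produces this pattern.

For nonreal $\omega$, form the normalizable meson component
$\Psi_2=(\omega-\HH_2)^{-1}\HH_I\Psi_0$ with the physical-sheet resolvent. With
norms taken here over all space,
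\begin{equation}
\im\langle\Psi_0|\HH_I^\dagger\Psi_2\rangle=-\im\omega\,\|\Psi_2\|^2 .
\end{equation}
The equation $\HH_0\Psi_0+\HH_I^\dagger\Psi_2=\omega\Psi_0$ therefore has no
nontrivial solution. Suppose that we obtain a decaying state instead by putting
$\omega^*$ on its right side. The imaginary part then forces
$\|\Psi_2\|=\|\Psi_0\|$. \emph{The $c\bar c$ fraction is exactly one half,
whatever the dynamics.} We cannot tell from the published description whether
this was the procedure followed, but it would account for the table.

At a true pole, the open-channel wave function is not normalizable, and no
unique probability exists~\cite{BOEFT}. Our $Z$ is the closed-sector share of
the norm when mesons are counted inside $R$. It depends on $R$, but it is real,
lies between 0 and 1, and obeys the family of bounds (\ref{eq:master}). Values
of $\Omega$ below $\sqrt{g^2+y^2}$ give lower bounds, and values above it give
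upper bounds. Taking $\Omega=y$, and using
$yZ\le|\langle u|h\rangle|\le g\sqrt{XZ}$, we obtain the simple window
\begin{equation}
\frac{y^2\,\mathcal D(y)}{g^2}\le Z\le\frac{g^2}{g^2+y^2}.
\label{eq:window}
\end{equation}
The upper limit involves neither $R$ nor $V$.

\subsection{Several Channels and Other Profiles}\label{sec:several}

Suppose that $V$ is diagonal and that the channels have separate strengths,
$\|h_c\|\le g_c\|\Psi_0\|$. Let $g_{*c}(z)$ be the critical coupling for
channel $c$ alone. Every pole with $Z>0$ satisfies
\begin{equation}
\sum_c\frac{g_c^2}{g_{*c}(z)^2}\ge1 .
\label{eq:sum}
\end{equation}
To prove this, put $j_c=\im\langle u_c|h_c\rangle$. If $j_c>0$, the
construction (\ref{eq:onelevel}) applied to channel $c$ produces a pole at $z$
with squared strength $y\|h_c\|^2/j_c$. This must be at least $g_{*c}^2$.
Hence $j_c\le yZg_c^2/g_{*c}^2$, whatever the sign of $j_c$. Summing over $c$
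and using Eq.~(\ref{eq:loss}) gives Eq.~(\ref{eq:sum}). A closed channel on its
physical sheet has $\im L_c<0$ and drops out, however strongly it is coupled.

The couplings of Refs.~\cite{Cornell,ZL,BOEFT} have Gaussian or exponential
tails, which must be cut off before Eq.~(\ref{eq:main}) is used. To keep the
tails, let $G$ be the continuation of $(z-\HH_2)^{-1}$, assumed regular at $z$,
and put $A=-\im G$. With integrals extended over all $r$, Eq.~(\ref{eq:loss})
reads $yZ=\langle h|A|h\rangle$. For a local profile $g(r)$ that decays fast
enough to make $gAg$ bounded, $y$ cannot exceed the top of the spectrum of
$gAg$. We have no closed form for this quantity beyond the flat profile solved
by Eq.~(\ref{eq:main}).

The kernel of $A$ is real and symmetric, so the real and imaginary parts of $h$
contribute separately to $\langle h|A|h\rangle$. One of them does at least as
well as $h$ itself. The model in Eq.~(\ref{eq:onelevel}) can thus be chosen to
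respect time reversal.

\subsection{Unknown Meson--Meson Forces}\label{sec:unknown}

Below the centrifugal barrier we need not know $V$. Consider one channel, and
assume only that $V$ vanishes beyond $R$ and has no $s$-wave bound state.
Continuing any $u$ beyond $R$ by a slowly falling exponential shows that
$\int_0^R(|u'|^2/2\mu+V|u|^2)\,dr\ge0$. Define
\begin{equation}
B=T+\frac{\ell(\ell+1)}{2\mu R^2}-M,\qquad L=-|L|e^{-i\varphi},
\end{equation}
with $0<\varphi<\pi$. Then every pole satisfies
\begin{equation}
g^2\ge\Gamma\cot\frac{\varphi}{2}\,
\Big(B+\frac{\Gamma}{2}\cot\varphi\Big).
\label{eq:barrier}
\end{equation}

Indeed, the real part of $\langle u|(\HH_2-z)u\rangle=-\langle u|h\rangle$,
integrated by parts, gives
\begin{equation}
-\re\langle u|h\rangle\ge BX-|w|^2\re L=BX+y\cot\varphi .
\end{equation}
Multiply by $\cos(\varphi/2)$, add $\sin(\varphi/2)$ times
Eq.~(\ref{eq:loss}), and use $X+Z=1$. The result is
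$\alpha X+\beta Z\le|\langle u|h\rangle|\le g\sqrt{XZ}$, with
\begin{equation}
\alpha=(B+y\cot\varphi)\cos\frac\varphi2,\qquad
\beta=\frac{y}{2\sin(\varphi/2)} .
\end{equation}
If $\alpha\le0$, Eq.~(\ref{eq:barrier}) is trivial. If $\alpha>0$, then $XZ>0$,
and the inequality of the means gives $4\alpha\beta\le g^2$. That is
Eq.~(\ref{eq:barrier}).

\section{Implications for Charmonium States}

For the two $D$-wave states we place every channel except $D\bar D$ in the
closed sector. Table~\ref{tab} gives the critical couplings for free mesons.
Each entry can be checked from Eqs.~(\ref{eq:one}) and (\ref{eq:rec}).

\begin{table*}
\caption{Critical couplings to free $D\bar D$ pairs. We use
$z-T=(39.2-13.6i)\mev$ with $\ell=1$ for $\psi(3770)$, and
$z-T=(108.2-1.4i)\mev$ with $\ell=3$ for $\psi_3(3842)$.
Equation~(\ref{eq:one}) is saturated at $\Omega_*=\sqrt{g_*^2+y^2}$. The last
two columns give the least allowed $\gsb=g_*/\sqrt\kappa$. Energies are in MeV.}
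\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
State & $R$ (fm) & $L(z)$ & $\Omega_*$ & $x(M-i\Omega_*)$ & $g_*$
 & $\gsb$, pure $D$ wave & $\gsb$, any mixture\\
\hline
$\psi(3770)$ & 1.2 & $0.064+1.164i$ & 53.9 & $1.52+0.863i$ & 52.1 & 128 & 104\\
 & 1.5 & $0.216+1.649i$ & 33.9 & $1.17+0.947i$ & 31.1 & 76 & 62\\
 & 2.0 & $0.403+2.435i$ & 22.5 & $0.36+1.470i$ & 18.0 & 44 & 36\\[3pt]
$\psi_3(3842)$ & 1.2 & $-1.261+0.853i$ & 60.6 & $3.13+0.549i$ & 60.6 & 185 & 121\\
 & 1.5 & $-0.776+1.709i$ & 26.8 & $2.53+0.428i$ & 26.8 & 82 & 54\\
 & 2.0 & $-0.367+3.205i$ & 11.5 & $0.95+0.458i$ & 11.4 & 35 & 23\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{$\psi(3770)$ as $1^3D_1$}

If the string breaks only within $1.5\fm$, the $\psi(3770)$ pole requires
$\gsb\ge76\mev$. Arbitrary $S$--$D$ mixing lowers the requirement only to
$62\mev$. Both values exceed the lattice amplitude of $47\mev$. With that
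amplitude and range, and free mesons, no charmonium potential can produce this
pole, and neither can any number of closed channels coupled to $c\bar c$.

At least one assumption must fail. The amplitude may be larger inside $1\fm$,
it may persist well beyond $1.5\fm$, or forces between the mesons may matter.
Corrections to the static limit may also be large. The potentials of
Ref.~\cite{BOEFT} include both a tail and meson attraction, so they are not
excluded by this argument.

At $R=1.5\fm$ we find $x(z)=1.051+0.390i$ and $\mathcal D(y)=3.55$.
Equation~(\ref{eq:window}) then gives $Z\ge(25.6\mev/g)^2$. For $g=35\mev$, as
an example, $0.53<Z<0.87$. Here $1-Z$ is the $D\bar D$ share inside $R$.

\subsection{$\psi_3(3842)$ as $1^3D_3$}

For a pure $^3D_3$ state and $R=1.5\fm$, we need $\gsb\ge82\mev$. The error on
the measured width moves this limit by about $9\mev$. The two $D$-wave states
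thus make similar demands, although their widths differ by a factor of ten.

The $f$-wave barrier also lets us use Eq.~(\ref{eq:barrier}). At $R=1.2\fm$ we
have $B=65.6\mev$, $\cot\varphi=1.48$, and $\cot(\varphi/2)=3.26$. Hence
$g\ge24.9\mev$, or $\gsb\ge76\mev$, for \emph{every} $D\bar D$ potential of
that range without an $s$-wave bound state. Elastic rescattering of this kind
cannot reconcile the measured width with the lattice amplitude if all the
dynamics is confined within $1.2\fm$.

\subsection{$1^3F_4$ and other states}

The $1^3F_4$ level is expected near $4020\mev$~\cite{BGS}. It decays in a $g$
wave to $D\bar D$ and $D\bar D^*$, with $\kappa=1/9$ and $5/18$. We neglect
$D^*\bar D^*$ and $D_s\bar D_s$, which are suppressed by their barriers. For
free mesons,
\begin{equation}
\tau=2\mu kR^3\,\big[j_\ell^2-j_{\ell-1}j_{\ell+1}\big](kR).
\end{equation}
At $R=1.5\fm$ this gives $8.7$ and $1.7\hbox{ GeV}^{-1}$ for the two channels.
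Equations~(\ref{eq:dwell}) and (\ref{eq:sum}) imply, to leading order,
\begin{equation}
\Gamma(1^3F_4)\lesssim3.6\mev\times(\gsb/50\mev)^2
\end{equation}
for any $c\bar c$ wave function. At the $82\mev$ that $\psi_3$ requires, the
ceiling is about $10\mev$. The expectation of Ref.~\cite{ELQ} that this level
is narrow therefore does not rest on the Cornell wave functions.

For broad states the useful statement is the upper limit in
Eq.~(\ref{eq:window}). The two lattice amplitudes, added in quadrature, give
$g=53\mev$. If they are nowhere exceeded, a resonance that owes an 80-MeV width
to ground-state meson pairs has a $c\bar c$ share of at most $64\%$, whatever
the forces between the mesons.

\section{Summary}

For a given two-meson sector, Eq.~(\ref{eq:main}) identifies every pole that a
coupling of given strength and range can produce, and no others. It turns a
measured mass and width into an exact minimum coupling. The same argument
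bounds the closed-sector content of a resonance from both sides.

These results delimit the possible spectra. They do not predict masses, and the
models that saturate them need not resemble charmonium. The closed forms assume
nonrelativistic two-body channels and a coupling of finite range. The numbers
in Table~\ref{tab} rest further on heavy-quark spin symmetry and on our use of
Breit--Wigner parameters as pole positions.

The table shows how strongly the $D$-wave widths depend on the range of string
breaking. Lattice determinations of the mixing amplitude below $1\fm$ and
beyond $1.5\fm$ would turn our bounds into a direct test of the coupled-channel
picture. A more precise $\psi_3$ width and the discovery of $1^3F_4$ would
sharpen that test. The analysis applies unchanged to $b\bar b$ and $c\bar b$
states above flavor threshold.

\end{document}
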